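\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\noindent\itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.\/} }{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of spectral stability for the Coulomb-Dirac Hamiltonian
with anomalous magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalf and Schmidt proved that the eigenvalues of the radial Coulomb-Dirac operator $H_0$ are stable
under the addition of a small anomalous magnetic moment $a$, apart from some exceptional coupling
constants which occur for positive angular momentum quantum number $\kappa$. We derive their
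result, for all parameters and both signs of $\kappa$ at once, from a Hardy inequality whose
constant does not depend on $a$. The proof uses no oscillation theory and yields norm resolvent
convergence. As a supplement we show that, for integer $\kappa$, stability fails at every
exceptional coupling constant.
\end{abstract}

\section{Introduction}

Pauli \cite{P} accounted for an anomalous magnetic moment by adding to the Dirac operator a term
proportional to the electromagnetic field. In the field of a point nucleus, separation of
variables then leads to the operators
$$
  H_a = J\frac{d}{dr} + \sigma_3 + \Bigl(\frac{\kappa}{r} + \frac{a}{r^2}\Bigr)\sigma_1
        + \frac{c}{r}
$$
in $L^2((0,\infty))^2$, where
$$
  J = -i\sigma_2 = \begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  \sigma_1 = \begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  \sigma_3 = \begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
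The quantum number $\kappa$ is an integer in the physical problem, but may be any non-zero real
number here. Throughout, $a \le 0$, $-|\kappa| < c < 0$ and $\gamma := \sqrt{\kappa^2 - c^2}$.

Let us recall how the self-adjoint operators are defined. If $a < 0$, the differential expression
is essentially self-adjoint on $\cD := C_0^\infty((0,\infty))^2$, as Behncke discovered
(\cite{B1}; see also \cite{AKS}), and $H_a$ is the closure. The same applies if $a = 0$ and
$\gamma \ge \frac12$. If $a = 0$ and $\gamma < \frac12$, the closure $H_{\min}$ has deficiency
indices $(1,1)$ (cf.\ \cite{W} Section 6), and $H_0$ is the distinguished extension, whose boundary
condition at $0$ is given by the principal solution $u_0$ of the differential equation
$H_0 u = 0$. In other words,
\begin{equation}\label{eq:dom}
  \dom H_0 = \dom H_{\min} + \C\,\chi u_0, \qquad |u_0(r)| = O(r^\gamma) \quad (r \to 0).
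\end{equation}
Here and below, $\chi : \R \to [0,1]$ is a fixed smooth function with $\chi = 1$ on $(-\infty,1]$,
$\chi = 0$ on $[2,\infty)$ and $|\chi'| \le 2$.

Since $a/r^2$ dominates all other coefficients near the origin, the limit $a \to 0$ is a singular
one. Behncke \cite{B2} established the stability of the eigenvalues in this limit for part of the
parameter range. Kalf and Schmidt \cite{KS} treated the whole range, with the exclusion of certain
exceptional values of $c$ when $\kappa > 0$. These values were afterwards computed by Schmidt
\cite{S}, who relies on \cite{KS} for the stability itself. The recent papers \cite{A,L} deal with
a different question, the crossing of levels at zero energy. We know of no proof of the full
stability theorem other than that in \cite{KS}.

The purpose of this paper is to give a shorter one. We say that {\it spectral stability\/} holds if
the following is true.
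\begin{quote}
Let $\lambda_0 \in \R$ and $0 < \eps < \dist(\lambda_0, \sigma(H_0)\setminus\{\lambda_0\})/2$. Then,
for all $a < 0$ sufficiently close to $0$, the number of eigenvalues of $H_a$ in
$(\lambda_0 - \eps, \lambda_0 + \eps)$ is one if $\lambda_0$ is an eigenvalue of $H_0$, and zero if
it is not.
\end{quote}
The results to be proved are Theorems 1.1 and 1.2 of \cite{KS}, the latter in the explicit form
due to \cite{S}.

\begin{stmt}{Theorem 1.1 (Negative $\kappa$)}
If $\kappa < 0$, spectral stability holds for every $c \in (\kappa, 0)$.
\end{stmt}

\begin{stmt}{Theorem 1.2 (Positive $\kappa$)}
If $\kappa > 0$, spectral stability holds for every $c \in (-\kappa, 0)$ other than the finitely
many values $0 > c_0 > c_1 > \dots > -\kappa$ given by
$$
  c_{n-1} = -\sqrt{n(2\kappa - n)} \qquad (n \in \N,\ 1 \le n < \kappa).
$$
\end{stmt}

\noindent
There are at least $\kappa - 1$ such values, which exceeds the lower bound
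$[(\kappa\log 4)/\pi - 1]$ in the statement of \cite{KS}. By \cite{S} Theorem 1 they are precisely
the values excluded in \cite{KS}, but our proof does not use this fact.

The argument of \cite{KS} classifies the solutions of three Pr\"ufer equations by their behaviour
at the singular end-points, compares them at a small radius, transports the comparison to a fixed
radius by Riccati estimates, and matches with the solution decaying at infinity. We replace all
of this by one inequality for the massless expression $D_a := H_a - \sigma_3$,
$$
  d\,\|r^{-1/2}u\| \le \|r^{1/2}D_a u\| \qquad (u \in \cD),
$$
with $d > 0$ independent of $a$. It says that $-c$ keeps a distance $d$ from the spectrum of a
Dirac operator in the variable $\log r$, and this spectrum can be located by a commutation
argument (Section 2). A cut-off then shows that the resolvent of $H_a$ converges in norm to that of
$H_0$, and both theorems follow (Section 3). The oscillations of the eigenfunctions, which the
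method of \cite{KS} describes in addition, play no role and are not studied here.

The ingredients have the following origins. The passage to $\log r$, the reading of $c$ as a
spectral parameter and the link with the factorisation of the Morse potential \cite{IH} are due to
Schmidt \cite{S}, who used them to find the exceptional values. For $a = 0$ the inequality is a
radial form of a known Hardy-Dirac inequality, see \cite{K,ADV}. Uniform estimates of a related
kind give resolvent convergence for truncated Coulomb potentials, see \cite{ELS} and the references
there, and the logarithmic cut-off is the classical one from planar potential theory. What we add
is the observation that Schmidt's operator provides a Hardy inequality uniform in $a$, and that
this alone proves stability.

The Appendix states the three general textbook facts which we quote. It also contains a
supplement, not needed for the theorems, on a question left open in \cite{KS,S}: for integer
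$\kappa$, spectral stability fails at each $c_{n-1}$, because an additional eigenvalue of $H_a$
tends to $1/(2\kappa)$ (Prop.~4.4).

\section{The massless operator}

Fix $a \le 0$. For $k \in \R$, let $A_k$ be the closure in $L^2(\R)$ of
$\frac{d}{dt} + k + ae^{-t}$ on $C_0^\infty(\R)$, and consider the self-adjoint operator
(cf.\ Lemma 4.1)
$$
  L := \begin{pmatrix} 0 & A_\kappa^* \\ A_\kappa & 0 \end{pmatrix}.
$$
It acts as $J\frac{d}{dt} + (\kappa + ae^{-t})\sigma_1$, so that
\begin{equation}\label{eq:log}
  r\,(D_a u)(r) = ((L + c)\varphi)(t) \qquad \text{if } r = e^t,\ \varphi(t) = u(e^t).
\end{equation}

\begin{stmt}{Lemma 2.1 (The spectrum of $L$)}
For every $a \le 0$, the spectrum of $L$ is contained in
$$
  \Sigma := \{\mu \in \R \mid |\mu| \ge |\kappa|\} \cup
            \{\pm\sqrt{n(2\kappa - n)} \mid n \in \N_0,\ n < \kappa\}.
$$
(The second set is empty if $\kappa < 0$.)
\end{stmt}

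\begin{pf}
The potential in
$$
  S_k := -\frac{d^2}{dt^2} + (2k+1)\,ae^{-t} + a^2e^{-2t}
$$
is smooth and bounded below, so $S_k$ is essentially self-adjoint on $C_0^\infty(\R)$ (Lemma 4.2);
we use the same symbol for its closure. Multiplying out gives
\begin{equation}\label{eq:fac}
  A_k^*A_k = S_k + k^2, \qquad A_kA_k^* = S_{k-1} + k^2
\end{equation}
on $C_0^\infty(\R)$, and hence as identities between self-adjoint operators. The two products have
the same non-zero spectrum (Lemma 4.1), and therefore
\begin{equation}\label{eq:step}
  \sigma(S_k) \subset \sigma(S_{k-1}) \cup \{-k^2\}.
\end{equation}
If $k \le 0$, then $ka \ge 0$, so $S_k = A_0^*A_0 + 2ka\,e^{-t}$ is non-negative on
$C_0^\infty(\R)$ and $\sigma(S_k) \subset [0,\infty)$. Applying (\ref{eq:step}) for as long as the
index is positive, we obtain
$$
  \sigma(S_\kappa) \cup \sigma(S_{\kappa-1})
  \subset [0,\infty) \cup \{-(\kappa - n)^2 \mid n \in \N_0,\ n < \kappa\}.
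$$
Since $L^2 = (S_\kappa \oplus S_{\kappa-1}) + \kappa^2$ by (\ref{eq:fac}), this proves the lemma.
\end{pf}

The hypotheses of Theorems 1.1 and 1.2 say exactly that the negative number $c$ lies outside
$\Sigma$. As $\Sigma$ is closed, $d := \dist(c, \Sigma)$ is then positive, and it does not depend
on $a$.

\begin{stmt}{Proposition 2.2 (A uniform Hardy inequality)}
For all $a \le 0$ and $u \in \cD$ we have $d\,\|r^{-1/2}u\| \le \|r^{1/2}D_a u\|$.
\end{stmt}

\begin{pf}
Let $\varphi(t) = u(e^t)$. As $\Sigma = -\Sigma$, Lemma 2.1 and the spectral theorem give
$d\,\|\varphi\| \le \|(L + c)\varphi\|$ in $L^2(\R)^2$. By (\ref{eq:log}) and $dt = dr/r$, this is
the stated inequality.
\end{pf}

\section{The convergence of the resolvents for $a \to 0$, $c \notin \Sigma$}

In this section $\kappa$ and $c \notin \Sigma$ are fixed, and $R_a := (H_a - i)^{-1}$. We first
restore the mass term.

\begin{stmt}{Lemma 3.1}
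There is a constant $K$ such that $\|r^{-1/2}(H_a \pm i)^{-1}\| \le K$ for all $a \le 0$.
\end{stmt}

\begin{pf}
Let $u \in \cD$. We apply Proposition 2.2 to $\chi u$, which vanishes for $r \ge 2$ and satisfies
$D_a(\chi u) = \chi H_a u - \chi\sigma_3 u + \chi' Ju$. As $r^{-1/2}(1 - \chi) \le 1$, we find
$$
  \|r^{-1/2}u\| \le \|u\| + \frac{\sqrt2}{d}\,\bigl(\|H_a u\| + 3\|u\|\bigr)
  \le \Bigl(1 + \frac6d\Bigr)\,\|(H_a \pm i)u\|.
$$
By Fatou's lemma this extends to the closure of $\cD$ in the graph norm. That closure is
$\dom H_a$, except in the case $a = 0$, $\gamma < \frac12$, where it is $\dom H_{\min}$. In that
case (\ref{eq:dom}) shows that $r^{-1/2}u$ is still square-integrable for all $u \in \dom H_0$. The
two operators $r^{-1/2}(H_0 \pm i)^{-1}$ are thus bounded by the closed graph theorem, and we
enlarge the constant to cover them.
\end{pf}

\begin{stmt}{Proposition 3.2 (Norm resolvent convergence)}
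$\|R_a - R_0\| \to 0$ as $a \nearrow 0$.
\end{stmt}

\begin{pf}
Let $a < 0$, $N > 0$ and $\eta(r) := \chi(-N^{-1}\log r)$. Then $\eta(r) = 0$ for $r \le e^{-2N}$,
$\eta(r) = 1$ for $r \ge e^{-N}$, and $r|\eta'(r)| \le 2/N$. For $u \in \cD$,
$$
  (H_0 - i)\,\eta u = \eta\,(H_a - i)u + Mu, \qquad M := \eta' J - \frac{a\eta}{r^2}\,\sigma_1.
$$
Hence $\eta R_a = R_0\eta + R_0MR_a$ on the dense subspace $(H_a - i)\cD$. As $M$ is bounded, this
holds everywhere, and so
\begin{equation}\label{eq:res}
  R_a - R_0 = (1 - \eta)R_a - R_0(1 - \eta) + R_0MR_a.
\end{equation}
We have the pointwise bounds
$$
  0 \le 1 - \eta(r) \le e^{-N/2}\,r^{-1/2}, \qquad
  |M(r)| \le \Bigl(\frac2N + |a|e^{2N}\Bigr)\,r^{-1}.
$$
By Lemma 3.1, $r^{-1/2}R_a$ and $r^{-1/2}R_0^*$ have norm at most $K$. Taking the adjoint of the
second term in (\ref{eq:res}), and writing the third as $(r^{-1/2}R_0^*)^*\,(rM)\,(r^{-1/2}R_a)$,
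we conclude that
$$
  \|R_a - R_0\| \le 2Ke^{-N/2} + K^2\Bigl(\frac2N + |a|e^{2N}\Bigr).
$$
Now let first $a \to 0$ and then $N \to \infty$.
\end{pf}

\begin{pf}[Proof of Theorems 1.1 and 1.2]
Let $\lambda_0$ and $\eps$ be as in the definition of spectral stability, and let $P_a$ be the
spectral projection of $H_a$ for $(\lambda_0 - \eps, \lambda_0 + \eps)$. The end-points of this
interval are not in $\sigma(H_0)$, so Proposition 3.2 and Lemma 4.3 give $\|P_a - P_0\| < 1$ for
small $|a|$. For such $a$ the two projections have equal rank.

By the choice of $\eps$, the range of $P_0$ is $\ker(H_0 - \lambda_0)$. This space has dimension at
most one, because the Wronskian of two of its elements is both constant and integrable over
$(0,\infty)$, and hence zero. Thus $P_a$ has rank one if $\lambda_0$ is an eigenvalue of $H_0$, and
rank zero otherwise.
\end{pf}

\section{Appendix}

The following general facts were used above. For the first see \cite{D} or \cite{Th} Section 5.2;
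the second is contained in \cite{RS} Thm X.28, and the third in \cite{RS} Thms VIII.19 and
VIII.23(b).

\begin{stmt}{Lemma 4.1}
Let $A$ be a closed, densely defined operator in a Hilbert space. Then
$\bigl(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\bigr)$ is self-adjoint on
$\dom A \oplus \dom A^*$, with square $A^*A \oplus AA^*$. The operators $A^*A$ and $AA^*$ are
self-adjoint, and $\sigma(A^*A)\setminus\{0\} = \sigma(AA^*)\setminus\{0\}$.
\end{stmt}

\begin{stmt}{Lemma 4.2}
If $q : \R \to \R$ is continuous and bounded below, then $-d^2/dt^2 + q$ is essentially
self-adjoint on $C_0^\infty(\R)$.
\end{stmt}

\begin{stmt}{Lemma 4.3}
Let $T_j$, $T$ be self-adjoint with $\|(T_j - i)^{-1} - (T - i)^{-1}\| \to 0$, and let $I$ be a
bounded open interval whose end-points are not in $\sigma(T)$. Then the spectral projections of
$T_j$ for $I$ converge in norm to that of $T$.
\end{stmt}

We finish with the supplement on the exceptional values. It requires two further known facts. The
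essential spectrum of $H_a$ is $\R\setminus(-1,1)$ for all $a \le 0$ \cite{B1,B2}. By Sommerfeld's
formula (\cite{Th} Section 7.4), every eigenvalue of $H_0$ in $(-1,1)$ has the form
$(1 + c^2/(j + \gamma)^2)^{-1/2}$ with $j \in \N_0$, and is therefore at least $\gamma/|\kappa|$.

\begin{stmt}{Proposition 4.4 (Instability at the exceptional values)}
Let $1 \le n < \kappa$ be integers, $c = c_{n-1}$ and $\lambda_0 = 1/(2\kappa)$. Then
$\lambda_0 \notin \sigma(H_0)$, but $H_a$ has an eigenvalue which tends to $\lambda_0$ as
$a \nearrow 0$.
\end{stmt}

\begin{pf}
Here $\gamma = \kappa - n \ge 1$, so $0 < \lambda_0 < \gamma/\kappa$ and
$\lambda_0 \notin \sigma(H_0)$.

We start from a solution found in \cite{S}. Take $a = -1$, and read $A_k$, $A_k^*$, $S_k$ as
differential expressions. The function $\psi(t) = \exp(-\gamma t - e^{-t})$ satisfies
$A_\gamma\psi = 0$, hence $S_\gamma\psi = -\gamma^2\psi$. By (\ref{eq:fac}) we have
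$S_kA_k^* = A_k^*S_{k-1}$, so $y := A_\kappa^*A_{\kappa-1}^*\cdots A_{\gamma+1}^*\psi$ satisfies
$S_\kappa y = -\gamma^2y$, that is, $A_\kappa^*A_\kappa y = c^2y$. Moreover, $y/\psi$ is a
polynomial in $e^{-t}$ with constant term $\prod_{k=\gamma+1}^{\kappa}(k + \gamma) \ne 0$. In view
of (\ref{eq:log}),
$$
  w(e^t) := \begin{pmatrix} y(t) \\ -c^{-1}(A_\kappa y)(t) \end{pmatrix}
$$
defines a non-trivial solution of $D_{-1}w = 0$. Its components are $r^{-\gamma}e^{-1/r}$ times
polynomials in $1/r$, so we may normalise it to have $\|w\| = 1$.

For general $a < 0$, put $w_a(r) := |a|^{-1/2}w(r/|a|)$. Then $D_aw_a = 0$, $\|w_a\| = 1$, and
$\int_\delta^\infty|w_a|^2 \to 0$ as $a \to 0$ for each $\delta > 0$. Since $\sigma_3$ anticommutes
with $J$ and $\sigma_1$, while $\sigma_1J - J\sigma_1 = 2\sigma_3$, we have
$$
  D_a(\sigma_3w_a) = \frac{2c}{r}\,\sigma_3w_a, \qquad
  D_a(rJw_a) = -w_a + 2\Bigl(\kappa + \frac ar\Bigr)\sigma_3w_a.
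$$
Consequently $z_a := \lambda_0\,(\frac ac\,\sigma_3 - rJ)\,w_a$ satisfies
$D_az_a = (\lambda_0 - \sigma_3)w_a$. The function $u_a := \chi\,(w_a + z_a)$ lies in the maximal
domain, which is $\dom H_a$, and
$$
  (H_a - \lambda_0)u_a = (\sigma_3 - \lambda_0)\chi z_a + \chi'J(w_a + z_a).
$$
Now $|z_a(r)| \le \lambda_0\,(|a/c| + r)\,|w_a(r)|$, and $w_a$ concentrates at the origin, so
$z_a \to 0$ in $L^2((0,2))^2$. Hence $\|u_a\| \to 1$ and $\|(H_a - \lambda_0)u_a\| \to 0$. It follows
that $\dist(\lambda_0, \sigma(H_a)) \to 0$, and the spectrum of $H_a$ in $(-1,1)$ consists of
eigenvalues.
\end{pf}

\end{document}
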